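\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Brane-Particle Collisions and Black Hole Production\\ in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The collision of a massless bulk particle with a Randall--Sundrum brane is studied with full back reaction. In three dimensions we solve it exactly. The brane collapses completely when the normal momentum exceeds $1/4\pi G$, and survives below this value. In five or more dimensions we show that a sufficiently narrow packet creates a closed trapped surface at every energy and angle of incidence. We find the limiting area in closed form and prove that it is the largest possible for a surface of Penrose type, whatever the shape of the source. At high energy the associated entropy tends to that of a Schwarzschild black hole on the brane carrying the whole incoming energy. We also construct trapped surfaces for two beams colliding on the brane at non-zero impact parameter.
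\end{abstract}

\section{Introduction}

This letter deals with two questions about the one-brane model of Randall and Sundrum (RS) \cite{RS}.
\begin{itemize}
\item Does a massless particle that comes from the bulk and hits the brane make a black hole?
\item If it does, how large is the black hole, and how does it compare with one made by two particles moving on the brane?
\end{itemize}

The first question was raised by Aref'eva \cite{A}. She followed a brane in $AdS_3$ through the wedge cut out by a particle \cite{Mat}, and found that the brane can disappear. She suggested that the brane acts as a second particle, so that a black hole can form, and that the same may happen in higher dimensions. No threshold was obtained, and the higher dimensional case was left open.

Since then Penrose's construction of a trapped surface on two colliding shock waves has been developed in flat space \cite{EG,KV,YR} and in $AdS$ \cite{GPY,AG}. It has recently been realized in smooth vacuum space-times \cite{Li}. These works do not include the gravitational field of a brane. For a bulk particle leaving an RS brane the field is known in linearized theory \cite{GRS}. Static RS black holes are known exactly for a four dimensional bulk \cite{EHM} and numerically for a five dimensional one \cite{FW}. Their formation has been studied numerically \cite{WC} and in an expansion in the inverse dimension \cite{ELSTW}; a related problem is treated in a fluid approximation in \cite{MSS}. In $AdS_3$, the relation between brane self-intersection and the black hole threshold for a massive particle is analyzed in \cite{KW}. I know of no earlier non-linear solution of the problem of \cite{A} in dimension $D>3$.

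Our main result is the following. Set the $AdS$ radius $L$ to one, and let $\sigma$ be the brane tension in units of the RS value. A particle with momentum $p_\perp$ normal to the brane produces a marginally trapped surface, which meets the brane in a sphere of radius $R$ given by
\be\label{main}
R^{D-3}\left(\sqrt{1+R^2}-\sigma R\right)=\frac{4\pi GM}{\omega},\qquad M=2p_\perp .
\ee
Here $G$ is the bulk Newton constant and $\omega$ is the area of the unit sphere $S^{D-3}$. For $\sigma=0$ this is the head-on collision of \cite{GPY}, where $R^{D-2}\propto M$ at high energy. For $\sigma=1$ the leading terms cancel, and $R$ tends to the Schwarzschild radius of gravity on the brane.

For $D>3$ we use a closed trapped surface as the criterion of black hole production, as in \cite{EG,GPY}. We prove that such surfaces exist. The step to an event horizon needs the usual assumptions, which are recalled in Section 6.

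Section 2 gives the geometry and the trapping conditions. Section 3 contains the exact solution for $D=3$. In Section 4 we derive (\ref{main}), prove that it is optimal and remove the assumption of symmetry. Section 5 treats two beams on the brane.

\section{Shock Waves and Trapped Surfaces in the\\ Presence of a Brane}

Put $n=D-2$. We represent $AdS_D$ by the quadric $-UV+Y\cdot Y=-1$, with $Y\in\mathbb R^{1,n}$, and write $X=(U,V,Y)$. Poincar\'e coordinates are defined by
\be\label{poin}
U=\frac{z^2+x^2-t^2}{z},\qquad V=\frac1z,\qquad Y=\frac{(-t,x)}{z}.
\ee
For $\sigma\ge0$ the bulk consists of two copies of the region
\be
W\equiv V+\tfrac14(\sigma^2-1)U\le\sigma ,
\ee
glued along the brane $W=\sigma$. Since $\nabla\nabla W=Wg$ and $|\nabla W|^2=W^2+1-\sigma^2$, the brane has unit normal $N=\nabla W$ and extrinsic curvature $\sigma g$. This is the junction condition for tension $\sigma n/4\pi G$. The RS brane is the case $\sigma=1$, with bulk $z\ge1$. As in the first continuation of \cite{A}, we put no further brane beyond the past horizon $V=0$. We return to this choice in Section 4.

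The wave front is the null surface $U=0$. Its generators are labelled by the points $y=(y^0,\vec y)$ of the hyperbolic space $H^n$, where $y^0=\cosh\chi$ and $|\vec y|=\sinh\chi$. We denote the metric of $H^n$ by $\gamma$; on functions of $y$, the operators $\nabla$ and $\Delta$ refer to $\gamma$. A section $(0,h(y),y)$ of the front has the null normals $\partial_V$ and
\be\label{k}
k[h]=\Big(1,\ \tfrac14(|\nabla h|^2-h^2),\ \tfrac12(\nabla h-hy)\Big).
\ee
Differentiation gives
\be\label{dk}
\partial_ik[h]=\tfrac12\big(\nabla_i\nabla^jh-h\delta_i^j\big)\,\partial_j(0,h,y).
\ee

A shock wave \cite{HT,GPY} is obtained by cutting along the front and regluing with a shift $\Phi(y)$ of $V$. Continuous coordinates are defined by
\be\label{emb}
X=(0,h,y)+u\,k[h],\qquad h=v+\Theta(u)\Phi(y),
\ee
where $\Theta$ is the step function. By (\ref{dk}) the metric is
\begin{align}
ds^2&=-du\,dv-\tfrac14u^2dv^2+\gamma_{kl}J^k_iJ^l_j\,dy^idy^j,\label{met}\\
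J_i^j&=\big(1-\tfrac12uv\big)\delta_i^j+\tfrac12u\Theta(u)\big(\nabla_i\nabla^j\Phi-\Phi\delta_i^j\big).\nonumber
\end{align}
The only singular term in the Ricci tensor is $R_{uu}=-\frac12\delta(u)(\Delta-n)\Phi$. So the Einstein equations hold with
\be
16\pi G\,T_{uu}=\rho(y)\delta(u),\qquad(\Delta-n)\Phi=-\rho .
\ee
We take $\rho\ge0$ of compact support and choose the decaying solution
\be\label{green}
\Phi(y)=\frac1\omega\int{\cal G}\big(d(y,p)\big)\rho(p)\,d{\rm vol}_p,\qquad
{\cal G}(d)=\cosh d\int_d^\infty\frac{ds}{\sinh^{n-1}s\,\cosh^2s}.
\ee
Here $d$ is the distance in $H^n$. The function $\cal G$ is positive and decreasing.

For a domain $\Omega\subset H^n$ define
\be
\mu(\Omega)=\frac1\omega\int_\Omega\rho\,y^0\,d{\rm vol},\qquad
\mu\equiv\mu(H^n)=\frac{4\pi GM}{\omega}.
\ee
On the front $\partial_tU=2y^0$. Hence for $\sigma=1$ the quantity $M$ is the Poincar\'e energy of the source together with its mirror image. For a point particle at $\chi=0$ and any $\sigma$ one has $M=2\,p\cdot N=2p_\perp$.

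Oblique incidence is included. If a null geodesic crosses the brane transversally, its tangent and the constant vector dual to $W$ span a Lorentzian plane. We take this as the $(U,V)$ plane. A transformation in $SO(n,1)$, which preserves the brane, then moves the particle to $\chi=0$.

The front meets the brane on the spacelike surface $\Sigma=\{u=0,\ v=\sigma\}$, and (\ref{met}) is exact outside the causal future of $\Sigma$. This known region contains $u<0$. For smooth $\rho$ it also contains a neighbourhood of every compact part of $\{u=0,\ v<\sigma\}$. Indeed, for $X=(U,V,\sqrt{1-UV}\,y)$ behind the front and $X'\in\Sigma$,
$$
-X\cdot X'=\tfrac12U\big(\sigma+\Phi(y')\big)+\sqrt{1-UV}\,\cosh d(y,y').
$$
If $V<\sigma+\Phi(y)$ and $U>0$ is small, this exceeds $1$ for all $y'$, so the points are spacelike separated.

\medskip\noindent{\bf Trapping conditions.}
Following Penrose's method \cite{EG}, consider a section $v=f(y)$ just behind the front, over a bounded smooth domain $\Omega$. Let $f<\sigma$ in $\Omega$ and $f=\sigma$ on $\partial\Omega$. The section and its mirror image form a closed surface of area $A=2\,{\rm vol}\,\Omega$.

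By (\ref{dk}) the outgoing expansion is $\frac12(\Delta-n)(f+\Phi)$. At the edge, (\ref{k}) gives $k\cdot N=\frac14(|\nabla f|^2-1)$. The outgoing rays of the two halves are parallel when this vanishes, and they converge when it is positive. We therefore call the surface a {\it Penrose surface} if
\be\label{T}
(\Delta-n)f\le\rho\quad\hbox{in }\Omega,\qquad\partial_\nu f\ge1\quad\hbox{on }\partial\Omega ,
\ee
where $\nu$ is the outward unit normal. It is {\it marginal} if both are equalities.

Such a surface has a corner on $\Sigma$, and its ingoing expansion is zero. Both defects can be removed.

\medskip\noindent{\it Suppose that $\rho$ is smooth and supported inside $\Omega$, and that a smooth $f$ satisfies (\ref{T}) with $\partial_\nu f>1$. Then the known region contains closed spacelike $C^2$ surfaces with both null expansions strictly negative. They can be chosen arbitrarily close to the Penrose surface, with area arbitrarily close to $A$.}

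\medskip
Where a surface crosses the front or the brane, the statement refers to both one-sided limits of the expansions. There are no delta function terms, since the metric is Lipschitz.

We first move the surface off the front. Let $(\Delta-n)w_0=-1$ in $\Omega$, with $w_0=0$ on $\partial\Omega$. By the maximum principle $w_0>0$ in $\Omega$ and $\partial_\nu w_0<0$. Adding a small positive multiple of $w_0$ to $f$ makes both inequalities in (\ref{T}) strict. For small $\eta>0$ the function $w=w_0-\eta$ is positive on the support of $\rho$ and negative on $\partial\Omega$. It has zero as a regular value and satisfies $(\Delta-n)w<0$.

Extend $f$ and $w$ slightly beyond $\Omega$, and let $S$ be the surface $u=\kappa w$, $v=f$, cut off at the brane. For small $\kappa>0$ it lies in the known region, and its edge $C$ lies in $u<0$. Let $k$ and $\ell=\partial_v+O(\kappa)$ be its future null normals, with $k\cdot\ell=-\frac12$. Its mean curvature vector is $H=2\theta_k\ell+2\theta_\ell k$. Since $\rho=0$ where $w\le0$, on both sides of the front
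$$
2\theta_k=(\Delta-n)f-\rho+O(\kappa)<0 .
$$
On both sides $U=u$ and $\nabla\nabla U=Ug$, so $H^U=(\Delta_S-n)U$. Because $\ell$ is null, $\ell^U\ell^V=\ell^Y\cdot\ell^Y$, which gives $\ell^U=O(\kappa^2)$. Therefore
$$
2\theta_\ell=\kappa(\Delta-n)w+O(\kappa^2)<0 .
$$
Thus $H$ is timelike and past directed on all of $S$.

Next we round the corner. The outward unit conormal $e$ of $S$ at $C$ satisfies $e\cdot N=\partial_\nu f+O(\kappa)>1$. Hence $e=N\cosh\beta+\tau\sinh\beta$, where $\beta>0$ and $\tau$ is a unit timelike vector tangent to the brane. It is future directed, because $e^U=0$ and $N^U=-2$ at $\kappa=0$.

Take Gaussian normal coordinates $(s,T,P,\xi)$ off the brane, with $s\le0$ in the bulk and $C=\{s=T=P=0\}$. On $C$ let $\partial_T=\tau$, and let $\partial_P$ be a unit vector orthogonal to $\tau$ and $C$. Near $C$ the surface is a graph $T(s,\xi)$, $P(s,\xi)$, with $\partial_sT=\tanh\beta$ and $\partial_sP=0$ at $s=0$. Fix a smooth $q$ with $q=0$ on $(-\infty,-1]$, $q''>0$ on $(-1,0]$ and $q'(0)=1$. Replace $T$ by
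$$
T-\delta\,\tanh\beta(\xi)\;q(s/\delta).
$$
The slope stays between $0$ and $\tanh\beta$ up to $O(\delta)$, so the surface remains uniformly spacelike. It now meets the brane orthogonally, and its double is $C^2$. Since $0\le q\le q'$, its mean curvature vector is
$$
H+O(q')-\delta^{-1}q''\tanh\beta\;|\nabla_Ss|^2\,\partial_T^\perp ,
$$
uniformly in $\delta$. Here $\partial_T^\perp$ is the normal part of $\partial_T$, which is timelike and future directed. Where $q'$ is below a small fixed constant, $H+O(q')$ is past timelike, and adding the last term preserves this. Elsewhere $q''$ is bounded below, and the last term dominates for small $\delta$. The area has changed by $O(\kappa)+O(\delta)$. This proves the statement.

\section{Brane-particle collision in $AdS_3$}

Take $n=1$, $\sigma=1$ and a point particle. Now $\chi$ ranges over the real line, $\omega=2$, and
$$
\Phi=\mu e^{-|\chi|},\qquad\mu=4\pi Gp_\perp .
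$$
For $\chi>0$ we have $\Phi''=\Phi$, so (\ref{met}) is undisturbed $AdS_3$. The coordinates (\ref{poin}) and the brane $z=1$ therefore continue smoothly through this half of the front.

By (\ref{k}) and (\ref{emb}), the coordinate $Y^1$ behind the front equals the continued $Y^1$ minus $\mu U/2$. So the plane of left-right symmetry is $Y^1=0$ ahead of the front and $Y^1=\mu U/2$ behind it. This is the wedge of \cite{Mat}. The space-time is glued from four copies of
\be\label{Q}
z\ge1,\qquad x\ge0,\qquad(x-\mu^{-1})^2+z^2\le t^2+\mu^{-2}.
\ee
The first face satisfies the junction condition and the other two are totally geodesic. Any further source must sit on an edge.

The edge $x=0$, $z=1$ has a right angle and carries no source. The edge $x=0$, $z=-t$ is the particle, which reaches the brane at $t=-1$. The third edge is
\be\label{edge}
z=1,\qquad(x-\mu^{-1})^2-t^2=\mu^{-2}-1 .
\ee
On it the unit normals of the two faces have the product $\nabla(Y^1-\mu U/2)\cdot\nabla V=\mu$. There are two cases, separated by $\mu=1$, where this edge is null.

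For $\mu>1$ the edge is spacelike and the holonomy around it is a boost. It is a singularity of Misner type, as inside a BTZ black hole. The spatial sections of (\ref{Q}) shrink to a point at
\be
t_*=-\sqrt{1-\mu^{-2}} .
\ee
Every observer, on the brane or in the bulk, reaches the singularity in finite proper time. At the impact event, directions into (\ref{Q}) satisfy $dz\ge0$ and $dx\ge\mu(dt+dz)$, so none of them is future causal. The outcome is therefore independent of any contact interaction between the particle and the brane.

For $\mu<1$ the edge has two timelike branches with dihedral angle $\arccos\mu$. The deficit angle $4\arcsin\mu$ describes a point mass on the brane,
\be
m=\frac{\arcsin(4\pi Gp_\perp)}{2\pi G}.
\ee
Accelerating masses attached to walls in $AdS_3$ are discussed in \cite{AGS}. The near branch starts at the impact. It represents the absorbed particle, and we drop the condition $x\ge0$ for $t>-1$. The far branch is where the faces of the wedge meet the brane again and close up space. The field equations require a second mass $m$ there.

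This solution exists for all $t$, and the observer at $x=\mu^{-1}$, $z=1$ lives forever. The function $x^2+z^2-t^2$ is linear along a light ray, so a ray from any event to this observer stays in the region. There is no event horizon.

To compare with \cite{A}, note that in the embedding coordinates used there the brane is $x^0+x^1=1/a$ and the wedge is $\pm x^2=(x^0-x^1)\tan\epsilon$. Thus $V=a(x^0+x^1)$, $U=(x^0-x^1)/a$ and $\mu=2a\tan\epsilon$. The exact threshold for the destruction of the brane is
\be
4\pi Gp_\perp=1,\qquad\hbox{that is,}\qquad\tan\epsilon=\frac1{2a}.
\ee
For $a=1$ the examples $\epsilon=\pi/4$ and $\epsilon=\pi/12$ of \cite{A} lie on opposite sides of it. On neither side is there a black hole with an exterior region on the brane.

\section{Brane-particle collision in $AdS_D$}

Let $n\ge2$ and $0\le\sigma\le1$, and define
\be
F(R)=R^{n-1}\left(\sqrt{1+R^2}-\sigma R\right),\qquad
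A(R)=2\omega\int_0^R\frac{r^{n-1}dr}{\sqrt{1+r^2}} .
\ee
Since $F=R^{n-1}/(\sqrt{1+R^2}+R)+(1-\sigma)R^n$, the function $F$ increases strictly from zero. It is unbounded except when $n=2$ and $\sigma=1$, where it tends to $1/2$. In that case we assume $4GM<1$; the static solutions of \cite{EHM} also have a maximal mass. Equation (\ref{main}), which reads $F(R)=\mu$, then has a unique root $R_*$. We prove three statements.

{\it
\begin{itemize}
\item[(a)] Every rotationally symmetric source of energy $M$ supported in $|\vec y|<R_*$, including the point particle, has a marginal Penrose surface of radius $R_*$ and area $A(R_*)$.
\item[(b)] For any source of energy $M$, every Penrose surface has $A\le A(R_*)$.
\item[(c)] Let $A'<A(R_*)$. Every smooth source of energy $M$ supported close enough to $\chi=0$, symmetric or not, produces a closed trapped surface of area greater than $A'$.
\end{itemize}}

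\noindent{\bf Symmetric sources.}
Let $B_\chi$ be the ball of geodesic radius $\chi$ about the origin. For $\rho=\rho(\chi)$ the equation $(\Delta-n)f=\rho$ integrates once to
$$
\sinh^{n-1}\chi\,\cosh^2\chi\,\Big(\frac f{\cosh\chi}\Big)'=\mu(B_\chi).
$$
The solution equal to $\sigma$ at $\chi_c$ is
\be\label{f}
f=\cosh\chi\left[\frac\sigma{\cosh\chi_c}-\int_\chi^{\chi_c}\frac{\mu(B_s)\,ds}{\sinh^{n-1}s\,\cosh^2s}\right].
\ee
If $\mu(B_{\chi_c})>0$, then $f<\sigma$ inside the ball. At the edge
$$
f'(\chi_c)=\sigma\tanh\chi_c+\frac{\mu(B_{\chi_c})}{\sinh^{n-1}\chi_c\,\cosh\chi_c}.
$$
With $R=\sinh\chi_c$, the condition $f'(\chi_c)\ge1$ is therefore
\be\label{crit}
\mu(B_{\chi_c})\ge F(R).
\ee
Equality gives (a). For a smooth source, taking $R$ slightly below $R_*$ makes the inequality strict, and Section 2 supplies a closed trapped surface.

\medskip\noindent{\bf The upper bound.}
Let $(\Omega,f)$ satisfy (\ref{T}), with no symmetry assumed. Since $(\Delta-n)y^0=0$, Green's identity gives
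\be\label{gi}
\omega\mu(\Omega)\ \ge\ \oint_{\partial\Omega}\big(y^0\partial_\nu f-\sigma\partial_\nu y^0\big)
\ \ge\ \oint_{\partial\Omega}y^0-\sigma n\int_\Omega y^0 .
\ee
We now need a weighted isoperimetric inequality in $H^n$, due to Scheuer and Xia and, for general domains, to Li and Xu \cite{LX}. Its proof is short enough to include.

Use $\vec y\in\mathbb R^n$ as coordinates, and mark Euclidean quantities by $E$. Then $d{\rm vol}=d^ny/y^0$ and $\gamma^{ij}=\delta^{ij}+y^iy^j$. Define $R_\Omega$ by $n|\Omega|_E=\omega R_\Omega^n$. The triangle inequality for integrals, the divergence theorem and the Euclidean isoperimetric inequality give
$$
\oint_{\partial\Omega}y^0=\oint_{\partial\Omega}\sqrt{1+(\vec y\cdot\nu_E)^2}\,dA_E
\ge\sqrt{|\partial\Omega|_E^2+n^2|\Omega|_E^2}
\ge\omega R_\Omega^{n-1}\sqrt{1+R_\Omega^2}.
$$
The last term in (\ref{gi}) is $\sigma\omega R_\Omega^n$. Hence
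\be\label{pen}
F(R_\Omega)\le\mu(\Omega)\le\mu ,
\ee
and $R_\Omega\le R_*$. The weight $1/y^0$ decreases with $|\vec y|$, so at fixed $|\Omega|_E$ the centred ball has the largest hyperbolic volume. Therefore $A\le A(R_\Omega)\le A(R_*)$, which is (b).

For $\sigma=1$ we may work in the rest frame of the source. Statement (b) is then a sharp inequality of Penrose type between the area and the invariant mass.

If $\rho$ is a non-increasing function of $\chi$, then $\mu(\Omega)=\omega^{-1}\int_\Omega\rho\,d^ny$ is also largest for the centred ball. For such sources (\ref{pen}) shows that a Penrose surface of any shape exists {\it if and only if} (\ref{crit}) holds for some $R>0$.

\medskip\noindent{\bf Sources without symmetry.}
Let a smooth $\rho$ be supported in $B_\lambda$. Put $\mu_0=\omega^{-1}\int\rho\,d{\rm vol}$, so that $\mu_0\ge\mu/\cosh\lambda$. Suppose that for some $\chi_1>\lambda$
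\be\label{hoop}
\mu_0\Big(1-\frac\lambda\chi\Big)>(1-\sigma\tanh\chi)\sinh^{n-1}(\chi+\lambda)\cosh(\chi+\lambda)
\ee
whenever $\chi_1\le\chi\le\chi_1+2\lambda$. Take
$$
f=c\cosh\chi-\Phi,\qquad c=\frac{\sigma+\mu_0{\cal G}(\chi_1+\lambda)}{\cosh\chi_1},\qquad\Omega=\{f<\sigma\}.
$$
Then $(\Delta-n)f=\rho$. Since $\cal G$ decreases, we have $f<\sigma$ for $\chi<\chi_1$, $f>\sigma$ for $\chi>\chi_1+2\lambda$, and $\partial_\chi f>0$ for $\chi>\lambda$. So $\Omega$ is smooth and star-shaped, and its boundary lies in the range where (\ref{hoop}) holds.

Let $y\in\partial\Omega$, $p\in B_\lambda$ and $d=d(y,p)\le\chi+\lambda$. The triangle with vertices $0,y,p$ has an acute angle $\alpha$ at $y$. The law of sines gives $\sin\alpha\le\sinh\lambda/\sinh\chi\le\lambda/\chi$, so $\partial_\chi d=\cos\alpha\ge1-\lambda/\chi$. By concavity, $\tanh\chi/\tanh d\ge1-\lambda/\chi$ as well. From (\ref{green}),
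$$
{\cal G}\tanh d-{\cal G}'=\frac1{\sinh^{n-1}d\,\cosh d}.
$$
On $\partial\Omega$ we have $c\cosh\chi=\sigma+\Phi$, and these estimates yield
$$
\partial_\nu f\ge\partial_\chi f=(\sigma+\Phi)\tanh\chi-\partial_\chi\Phi
\ge\sigma\tanh\chi+\frac{\mu_0(1-\lambda/\chi)}{\sinh^{n-1}(\chi+\lambda)\cosh(\chi+\lambda)}>1 .
$$
By Section 2, (\ref{hoop}) is thus an explicit sufficient condition for a closed trapped surface. As $\lambda\to0$ it reduces to $\mu>F(\sinh\chi_1)$. Since $\Omega$ contains $B_{\chi_1}$, choosing $\sinh\chi_1$ close to $R_*$ proves (c).

\medskip\noindent{\bf Continuation across the horizon.}
For a very narrow source, (\ref{f}) is negative near the centre, so the surface reaches back beyond the Poincar\'e horizon. A wider source avoids this. Let $\sigma=1$ and $\rho=n(\coth\chi_c-1)$ on $B_{\chi_c}$. Then $\mu=F(\sinh\chi_c)$, and the marginal surface is
\be
f=1-\frac{\cosh\chi_c-\cosh\chi}{\sinh\chi_c}\ \ge\ 1-\tanh\frac{\chi_c}2\ >\ 0 .
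\ee
Increase $\rho$ slightly and cut it off smoothly just inside the edge. By (\ref{f}) we still have $f>0$, and now $f'(\chi_c)>1$. So there are closed trapped surfaces of any size inside a single Poincar\'e patch. Once such a wave has entered the patch, trapping does not depend on the continuation of the RS solution.

\medskip\noindent{\bf The RS model in five dimensions.}
Restore $L$ and put $G_4=G/L$. For $D=5$ and $\sigma=1$ the radius and the entropy ${\cal S}=A/4G$ are
\begin{align}
&R^2\left(\sqrt{R^2+L^2}-R\right)=G_4ML^2,\\
&{\cal S}=\frac\pi{G_4}\left(R\sqrt{R^2+L^2}-L^2\,{\rm arsinh}\frac RL\right).
\end{align}
For $R\ll L$ we get $R^2\simeq GM$, the flat five dimensional result of \cite{EG}. For $R\gg L$, with $R_S=2G_4M$,
\be\label{large}
R=R_S+\frac{L^2}{4R_S}+\dots,\qquad
{\cal S}=4\pi G_4M^2-\frac{\pi L^2}{G_4}\left(\ln\frac{2R_S}L-1\right)+\dots
\ee
The leading term is the full Schwarzschild entropy of the mass $M$.

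The same holds for every $D\ge5$. The Newton constant on the brane is $G_{D-1}=(n-1)G/2L$, so in units $L=1$ the Schwarzschild radius satisfies $R_S^{n-2}=2\mu$. At large $R$ we have $F\sim R^{n-2}/2$ and $A(R)\sim2\omega R^{n-1}/(n-1)$. Hence $R_*\sim R_S$ and ${\cal S}\sim\omega R_S^{n-1}/4G_{D-1}$.

\section{Collision of two beams on the brane}

Let $\sigma=1$ and $n\ge3$, and keep $L$ explicit. Consider two thin beams moving along the brane in opposite directions. Their energies per unit area are $s_i(x)/16\pi G_{D-1}$, where $x\in\mathbb R^{n-1}$. Before they meet, the exact metric is \cite{Emp}
\be
ds^2=\frac{L^2}{z^2}\Big(-du\,dv+dx^2+dz^2+\phi_1\delta(u)du^2+\phi_2\delta(v)dv^2\Big),\qquad z\ge L,
\ee
with
$$
{\cal L}\phi_i\equiv\Big(\Delta_x+\partial_z^2-\frac nz\partial_z\Big)\phi_i=0,\qquad
\partial_z\phi_i\big|_{z=L}=-\frac{Ls_i}{n-1}.
$$

A Penrose surface now consists of the sections $v=-\Psi_1$ of $u=0$ and $u=-\Psi_2$ of $v=0$, with their mirror images. The $\Psi_i(x,z)$ are positive on a common domain and vanish on its free boundary. By (\ref{dk}) the outgoing expansions are positive multiples of ${\cal L}(\phi_i-\Psi_i)$. The matching of null normals is conformally invariant, so it is the same as in \cite{EG}. The trapping conditions are
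\be\label{T2}
{\cal L}\Psi_i\ge0,\qquad\partial_z\Psi_i\big|_{z=L}=-\frac{Ls_i}{n-1},\qquad\nabla\Psi_1\cdot\nabla\Psi_2\ge4 .
\ee
The last one is imposed on the free boundary, with the flat gradient in $(x,z)$.

\medskip\noindent{\it Let the $s_i$ be smooth and supported inside a bounded smooth domain $\Omega_0$. Suppose that they are trapped in $(D-1)$ dimensional general relativity, in the sense that there are smooth $\psi_i>0$ in $\Omega_0$, vanishing on $\partial\Omega_0$, with
$$
\Delta_x\psi_i+s_i\ge0\quad\hbox{in }\Omega_0,\qquad\nabla\psi_1\cdot\nabla\psi_2>4\quad\hbox{on }\partial\Omega_0 .
$$
Then (\ref{T2}) has a solution for all small enough $L$, and $A/4G\to2|\Omega_0|/4G_{D-1}$ as $L\to0$.}

\medskip
To prove this, use the size of $\Omega_0$ as the unit of length. Subtracting from $\psi_i$ a small multiple of the Dirichlet solution of $\Delta_xw_0=-1$, we may assume that $\Delta_x\psi_i+s_i>0$ on $\overline\Omega_0$. Put
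$$
\psi=\psi_1,\qquad a_i=\frac{\psi_i}\psi,\qquad c_i=\frac{s_i}{2(n-1)\psi}.
$$
These functions are smooth on $\overline\Omega_0$, and $a_i>0$ there. Fix $\eta>0$ with $a_i>\eta\psi$, and define
\begin{align}
\zeta(z)&=\frac1L\Big[z^{n+1}-L^{n+1}-\frac{n+1}2L^{n-1}(z^2-L^2)\Big],\nonumber\\
\Psi_i&=(\psi-\zeta)(a_i-\eta\zeta-c_iz^2)
\end{align}
on the domain $\zeta(z)<\psi(x)$.

The function $\zeta$ is convex, with $\zeta(L)=\zeta'(L)=0$ and ${\cal L}\zeta=(n^2-1)L^{n-2}$. On the domain $z=O(L^{1/(n+1)})$, so $\Psi_i>0$ for small $L$. The condition at $z=L$ holds exactly. Using $\zeta\le z\zeta'$, we find
$$
{\cal L}\Psi_i=\Delta_x\psi_i+s_i+2\eta\zeta'^2+O(z\zeta')+O(z^2)+O(L^{n-2}),
$$
with constants independent of $L$. The term $O(z\zeta')$ is absorbed by $2\eta\zeta'^2$ at the cost of another $O(z^2)$. Hence ${\cal L}\Psi_i>0$ for small $L$.

On the free boundary $\zeta=\psi$,
$$
\nabla\Psi_1\cdot\nabla\Psi_2=(a_1-\eta\psi-c_1z^2)(a_2-\eta\psi-c_2z^2)\big(|\nabla\psi|^2+\zeta'^2\big).
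$$
This exceeds $4$ over a fixed collar of $\partial\Omega_0$, because $a_1a_2|\nabla\psi|^2>4$ on $\partial\Omega_0$. Away from the collar $\zeta'\ge\psi/z$ tends to infinity uniformly. This establishes (\ref{T2}). Finally, the height $z(x)$ of the domain is at least $(L\psi)^{1/(n+1)}$, so
$$
A=4\int_{\Omega_0}dx\int_L^{z(x)}\Big(\frac Lz\Big)^ndz=\frac{4L}{n-1}|\Omega_0|\,\big(1+o(1)\big),
$$
which gives the stated limit.

In four dimensional general relativity, Eardley and Giddings \cite{EG} found marginal surfaces for two point particles of energy $E$ each, for impact parameters up to $b_{\max}\simeq3.219\,G_4E$. For $b<b_{\max}$, take their solution for a slightly smaller energy $E'$ and multiply it by $E/E'$. The boundary inequality becomes strict. Now replace each particle by a narrow, smooth, round beam. By the mean value property this does not change $\psi_i$ near the boundary.

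The statement above then applies. For these beams, with $b<b_{\max}$ and the profiles fixed in units of $G_4E$, the five dimensional RS geometry contains a Penrose surface once $G_4E/L$ is large enough. The range of impact parameters thus grows linearly with $E$. The higher dimensional Schwarzschild radius, used as an estimate in \cite{A}, would give only $E^{1/2}$ here.

\section{Discussion and Conclusion}

The three dimensional solution is explicit through the collision. For $D>3$ we have not constructed the future of the collision surface. To infer an event horizon one must assume cosmic censorship and an exterior that approaches the RS vacuum. Section 3 shows that the second assumption matters. For $D=3$ the function $F$ decreases, so all large enough sections satisfy (\ref{crit}), but space is closed and there is no black hole. For $D\ge5$, in contrast, the area of Penrose surfaces is bounded by statement (b). For $D=5$ the linearized solution for particles leaving the brane has a Schwarzschild exterior \cite{GRS}, which supports the assumption.

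Suppose further that the area theorem applies and that the system settles to a static black hole, whose entropy at large mass is the four dimensional one \cite{EHM,FW}. Then (\ref{large}) implies that the fraction of the energy radiated in a brane-particle collision tends to zero at high energy. For two particles colliding head-on, the same argument guarantees only that $71\%$ of the energy is captured in four dimensions and $67\%$ in five \cite{EG}. All our results are classical, and they apply when $R$ is large compared with the bulk Planck length.

In conclusion, the brane can play the part of the second particle, as proposed in \cite{A}, but the outcome depends on the dimension. For $D=3$ there is a sharp threshold, above which the whole brane-world collapses. For $D\ge5$ a sufficiently narrow packet produces a closed trapped surface at any energy. Its limiting size is given by (\ref{main}), and no source of the same energy has a larger Penrose surface.

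\end{document}
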